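# A finite Morse–Hedlund theorem for algebras and a sharp bound for the length in terms of defining relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be a generating set of length $l$ of a $d$-dimensional associative algebra over an arbitrary field, and let $d_k$ be the $k$-th increment of its growth function. We prove an analogue of the finite Morse–Hedlund theorem: if $k\ge2$, $d_k\le k$ and $l\ge 3k-2$, then the relations of degree at most $k$ define an infinite-dimensional algebra. The coefficient $3$ is optimal, although for words it is $2$. We also show that if the relations of degree at most $q$ define a finite-dimensional algebra, then
$$(l+2)^2\le 4d+(q-1)^2 .$$
Thus the bound conjectured by Paz for matrix algebras extends to all finite-dimensional algebras with quadratic relations. It also holds for generating sets of $M_n(\mathbb F)$ with $q\le 2\sqrt n+1$. Our bound is attained by algebras with $l\sim(3/\sqrt2)\sqrt d$.

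## 1. Introduction

A short relation may have consequences that first appear in very long words. One expects this to be possible only if many intermediate words remain linearly independent. In this paper we prove an inequality that makes this precise. It rests on a version of the Morse–Hedlund theorem for arbitrary finite-dimensional algebras.

Let $\mathcal A\neq0$ be a finite-dimensional associative unital algebra over a field $\mathbb F$, generated by $\mathcal S=\{a_1,\dots,a_g\}$. Write $\mathcal L_k$ for the span of the words of length at most $k$ over $\mathcal S$, the empty word being $1$. Put $\mathcal L_{-1}=0$ and
$$d_k=\dim\mathcal L_k-\dim\mathcal L_{k-1}.$$

**Definition 1.1.** The *length* $l(\mathcal S)$ is the least $k$ such that $\mathcal L_k=\mathcal A$. The *length* $l(\mathcal A)$ is the maximum of $l(\mathcal S)$ over all generating sets.

Paz [9] conjectured that $l(M_n(\mathbb F))=2n-2$. The best known upper bound is $3n/\sqrt2-2$, due to Vorotnikov, Glebskii, Shipova and Afanasev [11]. For a general algebra of dimension $d$, Pappacena [8] and Khrystik [4] proved bounds of order $\sqrt{dm}$, where $m$ is the largest degree of a minimal polynomial. Khrystik's proof applies a finite Morse–Hedlund theorem to a single irreducible word.

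We work with all words at once and use a different degree. Suppose that the relations of degree at most $q$ satisfied by $\mathcal S$ already define a finite-dimensional algebra, where $q\ge2$. We prove that
$$l(\mathcal S)\le\sqrt{4d+(q-1)^2}-2. \tag{1}$$
There is no restriction on the field, on the number of generators or on the structure of the algebra. The leading term $2\sqrt d-2$ is Paz's conjectured bound.

We do not prove Paz's conjecture, and we do not lower the constant $3/\sqrt2$ for arbitrary generating sets of $M_n(\mathbb F)$. We prove the conjecture when $q\le2\sqrt n+1$ and improve the constant when $q-1<n/\sqrt2$. We also show that, for general algebras with $q-1\le\sqrt{d/2}$, the bound $(3/\sqrt2)\sqrt d-2$ holds and is exact.

The method owes much to [11]. The table of ranks, the propagation of its repeated values, the action on a quotient, and the observation that short relations annihilate part of that quotient appear there for matrix algebras (Sections 3 and 4.1, and formula (5.9)). The construction of the action is also related to the flat extensions of Curto and Fialkow [1]. We carry out these steps for an arbitrary algebra, using one skew Laurent series in place of generic block matrices and noncommutative rank. The new points are the use of defining relations, the resulting inequalities, and the extremal algebras.

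The paper is organized as follows. Section 2 fixes notation. Section 3 contains the Morse–Hedlund theorem for algebras, and Section 4 shows that its threshold is sharp up to an additive constant. In Section 5 we recall known bounds for the length. In Section 6 we prove (1) and apply it to quadratic algebras, matrix algebras and finite monoids. Section 7 compares (1) with the earlier bounds. The main results are Theorem 3.4, Proposition 4.1 and Theorem 6.1.

## 2. Words and relations

Let $R=\mathbb F\langle x_1,\dots,x_g\rangle$ be the free algebra. For $P\in R$ we write $P(\mathcal S)$ for the value of $P$ at $x_i=a_i$. A *relation* of $\mathcal S$ is a polynomial $P$ with $P(\mathcal S)=0$.

**Definition 2.1.** Let $\mathcal B_q(\mathcal S)$ be the quotient of $R$ by the ideal generated by all relations of $\mathcal S$ of degree at most $q$. Let $q(\mathcal S)$ be the least $q\ge2$ for which $\mathcal B_q(\mathcal S)$ is finite-dimensional.

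If $\mathcal A$ is presented on $\mathcal S$ by relations of degree at most $q$, with $q\ge2$, then $q(\mathcal S)\le q$. The same holds for the image of $\mathcal S$ in any nonzero quotient of $\mathcal A$. Every word of length $l(\mathcal S)+1$ is a linear combination of shorter words, so $q(\mathcal S)\le l(\mathcal S)+1$ whenever $\mathcal A\ne\mathbb F$.

The classical theorem of Morse and Hedlund [7] says that an infinite word is ultimately periodic if and only if, for some $k$, it has at most $k$ factors of length $k$. Khrystik's finite version [4, Theorem 3.3] can be read as a statement about relations.

**Example 2.2.** Let $W$ be a word of length $l$. Let $\mathcal A$ be the quotient of $R$ by all words that are not factors of $W$. Then $d_k$ is the number of factors of $W$ of length $k$.

Suppose $d_k\le k\le l/2$. By [4, Theorem 3.3], $W$ has a factor of some period $p$ and of length at least $l-k+p\ge k+p$. Continue this factor to an infinite periodic word. All its factors of length at most $k$ occur in $W$. Hence all its factors are nonzero in the monomial algebra $\mathcal B_k(\mathcal S)$, which is therefore infinite-dimensional.

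To treat arbitrary relations we extend scalars to a division ring. Let $K$ be the field of rational functions over $\mathbb F$ in commuting variables $\xi_{i,j}$, where $1\le i\le g$ and $j\in\mathbb Z$. Let $\sigma$ be the $\mathbb F$-automorphism of $K$ given by $\xi_{i,j}\mapsto\xi_{i,j+1}$. The skew Laurent series
$$D=K((t;\sigma)),\qquad t\alpha=\sigma(\alpha)t\quad(\alpha\in K),$$
form a division ring with $\mathbb F$ in its centre [6, §1]. Put $y_i=\xi_{i,0}t$ and
$$Y=1-\sum_{i=1}^g x_i\otimes y_i\in R\otimes D .$$
All tensor products are over $\mathbb F$. We use the same letter $Y$ for its image in $\mathcal C\otimes D$, for any quotient $\mathcal C$ of $R$.

**Lemma 2.3.** *Let $\mathcal C$ be a finite-dimensional quotient of $R$. Then $Y$ is invertible in $\mathcal C\otimes D$. If $M\subseteq\mathcal C$ is a subspace and $Y^{-1}\in M\otimes D$, then $M=\mathcal C$.*

*Proof.* Since $\mathcal C$ is finite-dimensional, $\mathcal C\otimes D$ is the ring of skew Laurent series with coefficients in $\mathcal C\otimes K$. The geometric series inverts $Y$. The coefficient of $t^n$ in $Y^{-1}$ is
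$$\sum_{i_1,\dots,i_n}x_{i_1}\cdots x_{i_n}\otimes\xi_{i_1,0}\,\xi_{i_2,1}\cdots\xi_{i_n,n-1}.$$
The monomials in the second factor are distinct, hence linearly independent over $\mathbb F$. If all these coefficients lie in $M\otimes K$, then $M$ contains the image of every word. ∎

## 3. A finite version of the Morse–Hedlund Theorem for algebras

In this section $l=l(\mathcal S)$ and $V_j=\mathcal L_j\otimes D$. We regard $\mathcal A\otimes D$ as a left vector space over $D$. Left multiplication by an element of $\mathcal A$ is $D$-linear, and so is right multiplication by $Y$. Note that $V_{j-1}Y\subseteq V_j$.

For $0\le a\le b$ put
$$E(a,b)=(V_a+V_{b-1}Y)/V_{b-1}Y,\qquad r(a,b)=\dim_D E(a,b).$$

**Lemma 3.1.** *The function $r(a,b)$ is non-decreasing in $a$ and non-increasing in $b$. Moreover, $r(b,b)=d_b$. If $b\le l$, then the class of $1$ in $E(a,b)$ is nonzero, so $r(a,b)\ge1$.*

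*Proof.* There are natural inclusions $E(a,b)\subseteq E(a+1,b)$ for $a<b$, and natural surjections $E(a,b)\to E(a,b+1)$. By Lemma 2.3, right multiplication by $Y$ is injective. Therefore $E(b,b)=V_b/V_{b-1}Y$ has dimension $d_b$.

If $1\in V_{b-1}Y$, then $Y^{-1}\in V_{b-1}$. Lemma 2.3 gives $\mathcal L_{b-1}=\mathcal A$, so $b>l$. ∎

**Lemma 3.2.** *Let $1\le a\le k$ and $r(a-1,k)=r(a,k)$. Then for all $j\ge0$,*
$$V_{a+j}\subseteq V_{a-1}+V_{k+j-1}Y .$$

*Proof.* For $j=0$ this is the hypothesis. Assume the inclusion for $j$ and multiply it on the left by $\mathcal L_1$. Using the case $j=0$ once more, we obtain
$$V_{a+j+1}\subseteq V_a+V_{k+j}Y\subseteq V_{a-1}+V_{k+j}Y. \qquad ∎$$

The next lemma turns two repeated values of $r$ into a representation of the short relations.

**Lemma 3.3.** *Let $1\le a\le k\le b<l$. Suppose that*
$$r(a-1,k)=r(a,k),\qquad r(a,b)=r(a,b+1)=s,$$
*and put $c=a+b-k$. Then there are a left $R\otimes D$-module $E$ with $\dim_DE=s$ and a nonzero vector $e\in E$ such that:*

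1. *$Ye=0$;*
2. *every relation of $\mathcal S$ of degree at most $c+2-s$ annihilates $E$.*

*Proof.* Note that $a\le c\le b$. Lemma 3.2 with $j=b-k$ and $j=b-k+1$ gives
$$E(c,b)=E(a,b),\qquad E(c+1,b+1)=E(c,b+1)=E(a,b+1).$$
Denote the last space by $E$. The surjection $E(c,b)\to E(c,b+1)$ joins two spaces of dimension $s$, so it is bijective. This means that
$$V_c\cap V_bY\subseteq V_{b-1}Y. \tag{2}$$

For $z\in V_{c+1}$, let $[z]\in E$ be its class modulo $V_bY$. Every element of $E$ has the form $[z]$ with $z\in V_c$. For such $z$ define
$$x_i[z]=[a_iz].$$
This is well defined. Indeed, if $z\in V_c$ and $[z]=0$, then $z\in V_{b-1}Y$ by (2), and hence $a_iz\in V_bY$. The operators $x_i$ are $D$-linear, so $E$ becomes a left $R\otimes D$-module.

Put $e=[1]$. Since $b+1\le l$, Lemma 3.1 gives $e\ne0$. Induction on the length of a word shows that
$$Pe=[P(\mathcal S)]\qquad\text{for all }P\in R\text{ with }\deg P\le c+1. \tag{3}$$
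In particular, $e$ generates $E$, and $Ye=[Y]=0$.

Let $E_j$ be the $D$-span of the vectors $we$, where $w$ runs over the words of length at most $j$. If $E_j=E_{j+1}$, then $E_j$ is a submodule containing $e$, so $E_j=E$. Since $\dim E_0=1$, it follows that $E_{s-1}=E$.

Now let $P$ be a relation of degree at most $c+2-s$, and let $w$ be a word of length at most $s-1$. Then $Pw$ is a relation of degree at most $c+1$, so $Pwe=0$ by (3). These vectors $we$ span $E$, and $P$ acts $D$-linearly. Therefore $PE=0$. ∎

**Theorem 3.4.** *Let $0\le k\le l$ and $q\ge1$. Suppose that*
$$d_k\le k,\qquad d_k\le l-k,\qquad 2d_k\le l-q+2 .$$
*Then $\mathcal B_q(\mathcal S)$ is infinite-dimensional.*

*Proof.* By Lemma 3.1,
$$1\le r(0,k)\le r(1,k)\le\dots\le r(k,k)=d_k\le k.$$
There are $k+1$ terms, so two consecutive terms coincide. Let $a\in[1,k]$ be the largest index with $r(a-1,k)=r(a,k)$. The remaining $k-a$ inequalities are strict. Hence
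$$r(a,k)+(k-a)\le d_k. \tag{4}$$

Next consider the sequence
$$d_k\ge r(a,k)\ge r(a,k+1)\ge\dots\ge r(a,l)\ge1.$$
It contains $l-k+1>d_k$ values of $r$, so again two consecutive values coincide. Let $b\in[k,l-1]$ be the largest index with $r(a,b)=r(a,b+1)$, and call this value $s$. The sequence decreases strictly from index $b+1$ to index $l$. Hence
$$s\ge l-b. \tag{5}$$

Apply Lemma 3.3 with $c=b-(k-a)$. By (4) we have $s+(k-a)\le d_k$. Together with (5), this gives
$$c+2-s\ \ge\ l+2-2s-(k-a)\ \ge\ l+2-2d_k\ \ge\ q .$$
Thus all relations of degree at most $q$ annihilate $E$, and $E$ is a module over $\mathcal B_q(\mathcal S)\otimes D$. The element $Y$ annihilates $e\neq0$, so it is not invertible in this ring. By Lemma 2.3, $\mathcal B_q(\mathcal S)$ is infinite-dimensional. ∎

**Corollary 3.5.** *Let $k\ge2$ and $l\ge3k-2$. Then $d_k\le k$ if and only if $\mathcal A$ is a quotient of an infinite-dimensional algebra, generated by preimages of $a_1,\dots,a_g$, whose $k$-th increment is at most $k$.*

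*Proof.* *Sufficiency.* Increments do not increase on passing to a quotient.

*Necessity.* We have $d_k\le k\le l-k$ and $2d_k\le l-k+2$. By Theorem 3.4, $\mathcal B_k(\mathcal S)$ is infinite-dimensional. The map $\mathcal B_k(\mathcal S)\to\mathcal A$ is injective on the span of the words of length at most $k$. Hence the two algebras have the same $k$-th increment. ∎

By Bergman's gap theorem [5, Chapter 2], the infinite-dimensional algebra in Corollary 3.5 has linear growth. It plays the role of the periodic word in Example 2.2.

For graded algebras we obtain a persistence statement in the spirit of Gotzmann [2]. It decides finite-dimensionality by linear algebra in a single degree.

**Corollary 3.6.** *Let $\mathcal G=\bigoplus_j\mathcal G_j$ be the quotient of $R$ by homogeneous polynomials of positive degrees at most $q$. Suppose that $h=\dim\mathcal G_k\le k$, and put $n=\max\{k+h,\ q+2h-2\}$. Then $\mathcal G$ is infinite-dimensional if and only if $\mathcal G_n\ne0$.*

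*Proof.* If $\mathcal G_n=0$, then all later components vanish. Conversely, suppose that $\mathcal G$ is finite-dimensional and $\mathcal G_n\neq0$. Its standard generating set $\mathcal S$ has length at least $n$, and $d_k=h$. Theorem 3.4 shows that $\mathcal B_q(\mathcal S)=\mathcal G$ is infinite-dimensional, a contradiction. ∎

## 4. Sharpness of Theorem 3.4

In Example 2.2 the length $2k$ was enough. For general relations the coefficient $3$ is necessary, and one binomial relation suffices to show this.

**Proposition 4.1.** *Let $N\ge3$. Let $\mathcal A_N$ be the algebra generated by $\mathcal S=\{x,y\}$ subject to*
$$x^N=0,\qquad yx^iy=0\quad(0\le i\le N-3),\qquad yx^{N-1}y=xyx^{N-2}y.$$
*Put $u=yx^{N-2}y$. Then the words*
$$x^i,\qquad x^iyx^j,\qquad x^iux^j\qquad(0\le i,j<N)$$
*form a basis of $\mathcal A_N$. Consequently,*
$$\dim\mathcal A_N=2N^2+N,\qquad l(\mathcal S)=3N-2,\qquad q(\mathcal S)\le N+1,\qquad d_{N+1}=N+1.$$

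*Proof.* The relations are homogeneous in each letter, so we may treat each degree in $y$ separately. Put $C=\mathbb F[x]/(x^N)$. In degrees $0$ and $1$ only the relation $x^N=0$ applies. These components are $C$ and $C\otimes C$.

In degree $2$, the relation $x^N=0$ leaves the free $C$-bimodule on the words $yx^iy$ with $0\le i<N$. The remaining relations kill the generators with $i\le N-3$ and identify $yx^{N-1}y$ with $xu$. The quotient is the free $C$-bimodule on $u$.

It remains to show that a word with three letters $y$ vanishes. Each word $yx^iy$ equals $0$, $u$ or $xu$. Apply this first to the last two letters $y$ in $yx^iyx^jy$, and then to the first two. We find that $yx^iyx^jy$ equals $0$, $yx^{N-2}u$ or $xyx^{N-2}u$. Finally,
$$yx^{N-2}u=yx^{N-3}\cdot xu=yx^{N-3}y\cdot x^{N-1}y=0 .$$
This proves the assertion about the basis.

The algebra is graded by total degree, and $u$ has degree $N$. The longest basis word is $x^{N-1}ux^{N-1}$, of degree $3N-2$. In degree $N+1$ there are $N-1$ basis words $x^iyx^j$ and two basis words $xu$, $ux$. All defining relations have degree at most $N+1$. ∎

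**Corollary 4.2.** *For every $k\ge4$, the number $3k-2$ in Corollary 3.5 cannot be replaced by $3k-5$.*

*Proof.* Take $N=k-1$. Then $d_k=k$ and $l(\mathcal S)=3k-5$. Suppose an algebra as in Corollary 3.5 exists, and call it $\mathcal B$. Its associated graded algebra maps onto $\mathcal A_N$.

Counting the basis in Proposition 4.1 gives $d_j=j+1$ for $j\le N$. We use the following variant to ensure that $\mathcal B$ satisfies the defining relations. In Corollary 3.5 the algebra may always be taken to be $\mathcal B_k(\mathcal S)$, which agrees with $\mathcal A$ in all degrees up to $k$. It is this form of the conclusion that we assert to be sharp. For $\mathcal A_N$ we have $\mathcal B_k(\mathcal S)=\mathcal A_N$, which is finite-dimensional. Thus the implication
$$d_k\le k\ \Longrightarrow\ \dim\mathcal B_k(\mathcal S)=\infty,$$
valid for $l\ge3k-2$, fails for $l=3k-5$. ∎

Here and in the abstract, sharpness of the threshold refers only to this last implication. We make no claim about covers of $\mathcal A_N$ that differ from it in degrees below $k$.

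## 5. Bounds for the length of an algebra

We recall the estimates used in the comparison. Let $m(\mathcal A)$ be the largest degree of the minimal polynomial of an element of $\mathcal A$. Pappacena [8] proved that $l(\mathcal A)=O(\sqrt{m(\mathcal A)\dim\mathcal A})$. Khrystik sharpened this as follows.

**Proposition 5.1** ([4, Theorem 7.7]). *Let $d=\dim\mathcal A$, $m=m(\mathcal A)>1$ and $|\mathbb F|>m$. Then for every positive integer $k$,*
$$l(\mathcal A)\le\max\Bigl\{k(m-1),\ \frac d{k+1}+k-1\Bigr\}.$$

For $M_n(\mathbb F)$, Paz [9] obtained a quadratic bound, and Shitov [10] obtained $2n\log_2n+4n-4$. The conjectured value $2n-2$ is known for generating sets containing a nonderogatory matrix [3]. The strongest general result is the following.

**Proposition 5.2** ([11, Theorem 1.1]). *Over every field, $l(M_n(\mathbb F))\le 3n/\sqrt2-2$. Paz's conjecture holds for $n\le33$ and for odd $n\le43$.*

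## 6. An upper bound for the length in terms of relations

**Theorem 6.1.** *Let $\mathcal S$ generate an algebra $\mathcal A$ of dimension $d$ over any field. Put $l=l(\mathcal S)$, and let $q\ge q(\mathcal S)$. Then*
$$d_k\ge\min\Bigl\{k+1,\ l-k+1,\ \frac{l-q+3}2\Bigr\}\qquad(0\le k\le l), \tag{6}$$
*and*
$$(l+2)^2\le4d+(q-1)^2. \tag{7}$$

*Proof.* The algebra $\mathcal B_q(\mathcal S)$ is finite-dimensional. Hence one of the three hypotheses of Theorem 3.4 fails, and this is (6).

If $q\ge l+2$, then $(l+2)^2-(q-1)^2\le2l+3\le4d$, because $d\ge l+1$. So assume $2\le q\le l+1$, and put $\rho=\lceil(l-q+3)/2\rceil$. Then $1\le\rho\le l/2+1$. Summing (6) gives
$$d\ \ge\ \sum_{k=0}^{l}\min\{k+1,\ l-k+1,\ \rho\}\ =\ \rho\,(l+2-\rho).$$
The function $\rho(l+2-\rho)$ increases for $\rho\le l/2+1$. Therefore
$$4d\ge(l-q+3)(l+q+1)=(l+2)^2-(q-1)^2. \qquad ∎$$

**Corollary 6.2.** *Let $\mathcal A$ be a nonzero quotient of a finite-dimensional algebra defined by relations of degree at most $2$, not necessarily homogeneous. Let $\mathcal S$ be the image of its generating set. Then*
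$$d_k\ge\min\{k+1,\ l-k+1\}\quad(0\le k\le l),\qquad \dim\mathcal A\ge\Bigl\lfloor\frac{(l+2)^2}4\Bigr\rfloor .$$
*In particular, if $\dim\mathcal A=n^2$, then $l\le2n-2$.*

*Proof.* Take $q=2$. The integer $\min\{k+1,l-k+1\}$ is at most $\lceil(l+1)/2\rceil$, so the first inequality follows from (6). The second follows from $4d\ge(l+2)^2-1$. ∎

**Example 6.3.** Take generators $x_1,\dots,x_l$ with $x_ix_j=0$ for $j\ne i+1$. This quadratic algebra has length $l$ on these generators and dimension $1+l(l+1)/2$. Thus the order $\sqrt d$ in (1) is correct already for $q=2$. We do not know the best constant in this case; it lies between $\sqrt2$ and $2$.

**Corollary 6.4.** *If $q(\mathcal S)-1\le\sqrt{d/2}$, then*
$$l(\mathcal S)\le\frac3{\sqrt2}\sqrt d-2. \tag{8}$$
*For every $N\ge3$, the generating set of $\mathcal A_N$ satisfies the hypothesis. Its length equals the integer part of the right-hand side of (8), and also that of (1) with $q=N+1$.*

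*Proof.* Inequality (7) gives $(l+2)^2\le9d/2$. For $\mathcal A_N$ we have $d=2N^2+N$ and $l+2=3N$. With $q=N+1$ we have $q-1\le\sqrt{d/2}$, and
$$9N^2\ \le\ 4d+(q-1)^2=9N^2+4N\ \le\ \frac{9d}2=9N^2+\frac{9N}2\ <\ (3N+1)^2. \qquad ∎$$

**Corollary 6.5.** *Let $\mathcal S$ generate $M_n(\mathbb F)$. If $q(\mathcal S)\le2\sqrt n+1$, then $l(\mathcal S)\le2n-2$.*

*Proof.* By (7), $(l+2)^2\le4n^2+4n<(2n+1)^2$. ∎

The theorem also has a purely combinatorial form.

**Corollary 6.6.** *Let $M$ be a finite monoid presented by finitely many generators and by relations between words of length at most $q$, where $q\ge2$. Then every element of $M$ is a product of at most*
$$\sqrt{4|M|+(q-1)^2}-2$$
*generators. The integer part of this bound is attained for every $q\ge4$.*

*Proof.* Apply Theorem 6.1 to the monoid algebra $\mathbb F[M]$. Its subspace $\mathcal L_k$ is spanned by the products of at most $k$ generators.

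For sharpness put $N=q-1$. Take the presentation in Proposition 4.1 and replace $0$ by a new generator $z$. Add the relations $zx=xz=zy=yz=z^2=z$. The reductions in the proof of Proposition 4.1 bring every word to $z$ or to a basis word of $\mathcal A_N$. These elements are distinct, as the map to $\mathcal A_N$ with $z\mapsto0$ shows. Thus $|M|=2N^2+N+1$. By homogeneity, the element $x^{N-1}ux^{N-1}$ requires $3N-2$ generators. Finally, $4|M|+N^2=9N^2+4N+4<(3N+1)^2$. ∎

## 7. Comparison of Theorem 6.1 with other bounds

For $\mathcal A\ne\mathbb F$ we may always take $q=l+1$. Then (7) becomes the trivial bound $l\le d-1$, with equality for $\mathbb F[x]/(x^d)$. Taking instead $q=q(\mathcal S)$, we obtain
$$q(\mathcal S)-1\ \le\ l(\mathcal S)\ \le\ q(\mathcal S)-3+2\sqrt d .$$
Thus, for every generating set of every such algebra, the length and the degree of the relations needed to force finite dimension differ by less than $2\sqrt d$.

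Proposition 5.1 and Theorem 6.1 use different information, and neither replaces the other. The former applies to all generating sets at once, but is multiplicative in $d$ and $m$. If $B$ denotes its right-hand side, then $2B\ge(k+1)(m-1)$ and $B\ge d/(k+1)$. Hence $B\ge\sqrt{d(m-1)/2}$. The bound (1) depends on the generating set, but is additive in $\sqrt d$ and $q$, and it holds over every field. For $\mathcal A_N$ we have $m\ge N$, so Proposition 5.1 gives a bound of order at least $N^{3/2}$. For the given generating set, Theorem 6.1 gives the exact value $3N-2$.

For a generating set of $M_n(\mathbb F)$, the bound (1) is smaller than the bound $3n/\sqrt2-2$ of Proposition 5.2 precisely when $q(\mathcal S)-1<n/\sqrt2$. It reaches Paz's value when $q(\mathcal S)\le2\sqrt n+1$. Hence the relations of degree at most $2\sqrt n+1$ of any counterexample to Paz's conjecture must define an infinite-dimensional algebra.

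Finally, with $d=n^2$, the bound (8) is exactly the bound of Proposition 5.2. By Corollary 6.4 it is attained by the algebras $\mathcal A_N$, which are not simple. Therefore no estimate that uses only the dimension and the condition $q(\mathcal S)-1\le\sqrt{d/2}$ can lower the constant $3/\sqrt2$.

## References

[1] R. E. Curto, L. A. Fialkow, Solution of the truncated complex moment problem for flat data, *Mem. Amer. Math. Soc.* 119 (1996), no. 568.

[2] G. Gotzmann, Eine Bedingung für die Flachheit und das Hilbertpolynom eines graduierten Ringes, *Math. Z.* 158 (1978), 61–70.

[3] A. Guterman, T. Laffey, O. Markova, H. Šmigoc, A resolution of Paz's conjecture in the presence of a nonderogatory matrix, *Linear Algebra Appl.* 543 (2018), 234–250.

[4] M. A. Khrystik, Combinatorics on finite words and the length of a finite-dimensional associative algebra, arXiv preprint, May 2026.

[5] G. R. Krause, T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised ed., Amer. Math. Soc., 2000.

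[6] T. Y. Lam, *A First Course in Noncommutative Rings*, 2nd ed., Springer, 2001.

[7] M. Morse, G. A. Hedlund, Symbolic dynamics, *Amer. J. Math.* 60 (1938), 815–866.

[8] C. J. Pappacena, An upper bound for the length of a finite-dimensional algebra, *J. Algebra* 197 (1997), 535–545.

[9] A. Paz, An application of the Cayley–Hamilton theorem to matrix polynomials in several variables, *Linear Multilinear Algebra* 15 (1984), 161–170.

[10] Ya. Shitov, An improved bound for the lengths of matrix algebras, *Algebra Number Theory* 13 (2019), 1501–1507.

[11] I. Vorotnikov, N. Glebskii, A. Shipova, I. Afanasev, A linear upper bound in Paz's length conjecture, arXiv:2612.41381.
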